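\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title[On the first moment of a family of Hecke $L$-functions]
{On the first moment of $L$-functions of a family of Hecke
Gr\"ossencharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey and Snaith proved that the first $N$ central values with even
functional equation, in the family of odd powers of a Gr\"ossencharacter
of $\mathbb Q(\sqrt{-7})$, have mean $2\pi/\sqrt7+O(N^{-1/2}\log N)$.
We give a short proof of this theorem, with explicit constants. Each
central value is the expectation of its Dirichlet series cut off at a
random point, and these points can be chosen to increase along the
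family. The theorem then follows from one elementary inequality for
finite sums. No estimate for an incomplete Gamma function, or for any
other smooth weight, is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The mean of the central values is usually the first statistic that one
can compute for a family of $L$-functions. Together with a bound for the
second moment, it shows that many of these values are not zero. A natural
family to try is formed by the odd powers of the Gr\"ossencharacter
$\chi$ of an elliptic curve with complex multiplication, since their
$L$-functions are the factors of the odd symmetric power $L$-functions of
the curve. For the curve of conductor $49$ the central values were
studied by Gross and Zagier \cite{GZ}. That they have a limiting mean
follows from the work of Greenberg \cite{Gr} and of Rodriguez Villegas
and Zagier \cite{VZ}. Conrey and Snaith \cite[Theorem 2.1]{CS} obtained
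this mean with the error term $O(N^{-1/2}\log N)$, and it is their
theorem that we prove here.

The proof in \cite{CS} starts from a sum over the integers of
$\mathbb Q(\sqrt{-7})$, weighted by incomplete Gamma functions. Most of
the effort goes into the weights. For the non-real integers they are
removed by partial summation over the family and a bound for their decay.
For the real integers the sum is divided into four ranges, and Tricomi's
uniform asymptotic formula is applied. The real terms in such a sum can
also be evaluated by shifting a contour, as in work of Rohrlich described
by Miller and Yang \cite[Section 2]{MY}. This calls for the continuation
and growth of a Dirichlet $L$-function, and leaves the weights on the
other terms still to be handled. Gao \cite{Gao} has recently treated the
related family of angular characters by contour shifts, partial summation
and Stirling's formula.

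We dispose of all the weights at the outset. The Gamma factor of the
$n$th $L$-function is the Mellin transform of the law of a sum of $2n-1$
exponential random variables, so the central value is an average of
sharply truncated Dirichlet series. If we use \emph{the same} exponential
variables for every $n$, then the truncation points increase with $n$. A
term that has entered the sum never leaves it, and its total over the
family is an unweighted geometric progression. The real terms are just
partial sums of the series for $L(1,\chi_{-7})$.

The separation of real from non-real terms, and the bound for the
geometric progression, are taken from \cite{CS}; we prove what we need of
them. The probability involved is classical \cite[Section I.3]{Fe}, and
reading the factors of a completed zeta-function as moments is a familiar
idea, see \cite{BPY}. What we add is the use of one increasing sequence
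of random truncations for the whole family.

\subsection{Background to the central values}

We write the integers of $\mathbb Q(\sqrt{-7})$ as
\begin{equation}
\alpha=\frac{a+b\sqrt{-7}}{2},\qquad a,b\in\mathbb Z,\quad
a\equiv b \bmod 2,
\end{equation}
and put $\delta_\alpha=\alpha/|\alpha|$ for $\alpha\ne0$. Every non-zero
ideal has exactly two generators $\pm\alpha$. The Gr\"ossencharacter is
$\chi((\alpha))=\chi_{-7}(a)\alpha$, where
$\chi_{-7}(a)=\left(\frac a7\right)$. This is the character of \cite{CS},
because $\alpha^3\equiv a^3\equiv\chi_{-7}(a)\bmod\sqrt{-7}$. For
$n\ge1$ and $\Re s>1$,
\begin{equation}\label{eq:series}
L(s,\chi^{4n-3})=\frac12\sum_{\alpha\ne0}
\frac{\chi_{-7}(a)\,\delta_\alpha^{4n-3}}{|\alpha|^{2s}}.
\end{equation}

We quote two facts from number theory. The first is Hecke's functional
equation (see \cite{GZ} or \cite[Section 3.8]{IK}): with $Q=7/(2\pi)$,
the function
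\begin{equation}
\Phi_n(s)=Q^s\,\Gamma(s+2n-3/2)\,L(s,\chi^{4n-3})
\end{equation}
is entire, is bounded in vertical strips, and satisfies
$\Phi_n(s)=\Phi_n(1-s)$. The second is Dirichlet's evaluation
\begin{equation}\label{eq:dirichlet}
L(1,\chi_{-7})=\sum_{m=1}^\infty\frac{\chi_{-7}(m)}{m}
=\frac{\pi}{\sqrt7}.
\end{equation}

Let $X_1,X_2,\dots$ be independent random variables, each with density
$e^{-x}$ on $(0,\infty)$, and define
\begin{equation}\label{eq:radii}
R_n=\sqrt{Q(X_1+\dots+X_{2n-1})},\qquad\text{so that}\qquad
0<R_1<R_2<\cdots.
\end{equation}
The sum $X_1+\dots+X_k$ has density $x^{k-1}e^{-x}/\Gamma(k)$. Hence
\begin{equation}\label{eq:moments}
\E\,R_n^{2w}=Q^w\,\frac{\Gamma(2n-1+w)}{\Gamma(2n-1)}
\qquad(\Re w>-1).
\end{equation}
We claim that
\begin{equation}\label{eq:central}
L(1/2,\chi^{4n-3})=\E\,S_n(R_n),\qquad\text{where}\qquad
S_n(r)=\sum_{0<|\alpha|\le r}
\frac{\chi_{-7}(a)\,\delta_\alpha^{4n-3}}{|\alpha|}.
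\end{equation}
This is the standard formula for a central value in other notation, and
it has the standard proof (compare \cite[Theorem 5.3]{IK}). Integrate
$\Phi_n(1/2+w)/w$ upwards along the lines $\Re w=\pm1$. The two integrals
differ by $2\pi i\,\Phi_n(1/2)$, and by the functional equation each is
the negative of the other. In view of (\ref{eq:moments}), this says that
\begin{equation}\label{eq:perron}
L(1/2,\chi^{4n-3})=\frac{2}{2\pi i}\int_{(1)}
L(1/2+w,\chi^{4n-3})\;\E\,R_n^{2w}\,\frac{dw}{w}.
\end{equation}
Insert (\ref{eq:series}) and integrate term by term, as absolute
convergence allows. Since
$w^{-1}\E\,R_n^{2w}=\int_0^\infty\Prob(R_n^2\ge x)\,x^{w-1}\,dx$, Mellin
inversion gives
\begin{equation}
L(1/2,\chi^{4n-3})=\sum_{\alpha\ne0}
\frac{\chi_{-7}(a)\,\delta_\alpha^{4n-3}}{|\alpha|}\,
\Prob(R_n\ge|\alpha|).
\end{equation}
This is (\ref{eq:central}), by Fubini's theorem, which applies because
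$\E\sum_{0<|\alpha|\le R_n}|\alpha|^{-1}\ll\E\,R_n<\infty$.

\section{The first moment at the central point}

The quantity to be evaluated is
\begin{equation}
\mathcal M_1(N)=\frac1N\sum_{n=1}^N L(1/2,\chi^{4n-3}).
\end{equation}
The following is the theorem of Conrey and Snaith, with the constants
written out. We have not tried to make them small.

\begin{theorem}\label{thm:main}
For every integer $N\ge1$,
\begin{equation}
\left|\mathcal M_1(N)-\frac{2\pi}{\sqrt7}\right|
\le\frac{6\log N+72}{\sqrt N}.
\end{equation}
In particular, $\mathcal M_1(N)=2\pi/\sqrt7+O(N^{-1/2}\log N)$ as
$N\to\infty$.
\end{theorem}

The theorem is the expected value of an inequality in which nothing is
random. Write $H(x)=\sum_{1\le m\le x}1/m$.

\begin{lemma}\label{lem:finite}
For any real numbers $0<r_1\le r_2\le\dots\le r_N$,
\begin{equation}\label{eq:finite}
\left|\sum_{n=1}^N S_n(r_n)-\frac{2\pi}{\sqrt7}N\right|
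\le\sum_{n=1}^N\frac4{r_n}+8r_NH(2r_N).
\end{equation}
\end{lemma}

\begin{proof}
The terms with $a=0$ vanish. Since $\chi_{-7}(2)=1$ and
$\chi_{-7}(-1)=-1$, the terms of $S_n(r_n)$ with $b=0$ add up to
$2\sum_{1\le m\le r_n}\chi_{-7}(m)/m$. The sum of $\chi_{-7}$ over any
interval is at most $2$ in absolute value. So, by (\ref{eq:dirichlet})
and Abel's inequality, these terms give $2\pi/\sqrt7$ with an error of at
most $4/r_n$.

Now fix $\alpha$ with $ab\ne0$ and $|\alpha|\le r_N$. As the $r_n$
increase, $\alpha$ occurs in $S_n(r_n)$ exactly when $j\le n\le N$, for
some $j$ depending on $\alpha$. Its total contribution is therefore at
most
\begin{equation}\label{eq:geometric}
\frac1{|\alpha|}\Bigg|\sum_{n=j}^N\delta_\alpha^{4n-3}\Bigg|
\le\frac{2}{|\alpha|\,|\delta_\alpha^4-1|}
=\frac{2|\alpha|}{|\alpha^2-\overline\alpha^2|}
=\frac{|a+b\sqrt{-7}|}{\sqrt7\,|ab|}
\le\frac1{|a|}+\frac1{2|b|}.
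\end{equation}
All such $\alpha$ lie in the range $1\le|a|\le2r_N$, $1\le|b|\le r_N$.
The sum of the right side of (\ref{eq:geometric}) over this range is at
most $4r_NH(2r_N)+4r_NH(r_N)\le8r_NH(2r_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $1<Q<9/8$. From (\ref{eq:moments}) and Cauchy's inequality,
\begin{equation}\label{eq:three}
\E\,R_n^2=Q(2n-1)\le\frac{9n}4,\qquad
\E\,R_n\le\frac{3\sqrt n}2,\qquad
\E\,R_n^{-1}=\frac{\E\,R_n}{Q(2n-3/2)}\le\frac3{\sqrt n}.
\end{equation}
Also $H(x)\le H(\sqrt N)+x/\sqrt N\le1+\frac12\log N+x/\sqrt N$ for all
$x>0$. By (\ref{eq:radii}) we may put $r_n=R_n$ in the lemma. Taking
expectations and using (\ref{eq:central}), we find that
\begin{align}
N\left|\mathcal M_1(N)-\frac{2\pi}{\sqrt7}\right|
&\le4\sum_{n=1}^N\E\,R_n^{-1}+(8+4\log N)\,\E\,R_N
+\frac{16}{\sqrt N}\,\E\,R_N^2\\
&\le24\sqrt N+(12+6\log N)\sqrt N+36\sqrt N,\nonumber
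\end{align}
which is the assertion of the theorem.
\end{proof}

\section{Conclusion}

Once the central values are written in the form (\ref{eq:central}), the
first moment needs only the tail of the series for $L(1,\chi_{-7})$, a
finite geometric progression, and the moments (\ref{eq:three}). The
transition range of the incomplete Gamma function never has to be
examined, because Lemma \ref{lem:finite} holds wherever the truncation
points fall.

The order of the error term is the same as in \cite{CS}. Two further
problems suggest themselves. (1) The logarithm arises only from adding
the bounds (\ref{eq:geometric}) in absolute value. Find an equally short
argument that uses the cancellation between different $\alpha$.
(2) With an independent copy $(R_n')$ of the sequence $(R_n)$, the square
of the central value is $\E\,[S_n(R_n)S_n(R_n')]$, so the second moment
also reduces to finite sums. Decide whether this helps with the
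asymptotic formula conjectured in \cite[Section 3.2]{CS}.

\end{document}
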